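\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\def\VF{\mathrm{VF}}\def\RF{\mathrm{RF}}\def\VG{\mathrm{VG}}\def\RV{\mathrm{RV}}
\def\ac{\operatorname{\overline{ac}}}
\def\AA{{\mathbb A}}\def\FF{{\mathbb F}}\def\ZZ{{\mathbb Z}}
\def\cC{{\mathscr C}}\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}\def\cT{{\mathcal T}}
\def\llp{(\!(}\def\rrp{)\!)}\def\llb{[\![}\def\rrb{]\!]}
\def\tK{\widetilde K}\def\alg{\mathrm{alg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\hen}{\operatorname{hen}}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
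\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{setting}[subsubsection]{Setting}
\numberwithin{equation}{subsection}

\begin{document}

\title[Nearest points and uniform parametrizations]
{Nearest points and uniform Yomdin-Gromov parametrizations in valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniform non-Archimedean Yomdin-Gromov theorem of
Cluckers, Forey and Loeser. A single induction, in which one subtracts a nearest
point and keeps the largest coordinate, replaces the theory of piecewise Lipschitz
continuity. We also prove directly their bound for the number of
$\FF_q[t]$-points of degree less than $n$ on a variety, with a factor $n$ in place
of $n^2$.
\end{abstract}

\maketitle

\section{Introduction}

The determinant method of Bombieri and Pila \cite{BP} counts points of bounded
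height on a set once that set is covered by maps which stay close to their Taylor
polynomials. Cluckers, Comte and Loeser \cite{CCL} constructed such coverings over
non-Archimedean fields. Cluckers, Forey and Loeser \cite{CFL} then made the number
of maps independent of the local field and polynomial in the order of
approximation, and deduced a uniform counting theorem over $\FF_q[t]$. This paper
gives short proofs of both results. The new idea is in the proof of the
parametrization theorem. We describe the counting theorem first.

\subsection{Point counting in function fields}

Let $\FF_q[t]_n$ denote the polynomials of degree less than $n$, and let
$X(\FF_q[t])_n$ denote the points of an affine variety $X$ with coordinates in
$\FF_q[t]_n$.

\begin{introthm}\label{thmA}
For every $\delta>0$ there are $C$ and $N$ such that, if $\FF_q$ has characteristic
$p>N$, every irreducible plane curve $X$ of degree $\delta$ over $\FF_q\llp t\rrp$
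satisfies
\[
\#X(\FF_q[t])_n\leq C\,n\,q^{\ceil{n/\delta}}\qquad\text{for all }n>0.
\]
If $X$ is geometrically integral, no condition on $p$ is needed.
\end{introthm}

Theorem \ref{thm-count} treats varieties of any dimension. It contains
\cite[Theorem 4.1.1]{CFL}, where the factor is $n^2$. Sedunova \cite{Sed} had
treated fixed $q$. Vermeulen \cite{Ver} obtained
$O_{\delta,\varepsilon}(n\,q^{1+\varepsilon+(n-1)/\delta})$ by the global
determinant method, with a slightly larger power of $q$. The proof below is a
stripped-down form of Heath-Brown's $p$-adic determinant method \cite{HB}; see
\cite{BHV} for a version of that method over $\mathbb C(t)$. It needs no
parametrization theorem, no Hilbert polynomials and no lemma of Salberger.

\subsection{Uniform Yomdin-Gromov parametrizations}

A map satisfies $T_r$-approximation if, for each $x$ in its domain, it agrees with a
polynomial of degree less than $r$ up to an error $\abs{x'-x}^r$ at every other
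point $x'$ of the domain (Definition \ref{def-Tr}).

\begin{introthm}[Cluckers-Forey-Loeser]\label{thmB}
Let $X$ be an $m$-dimensional subanalytic subset of a power of the valuation ring.
There are $c$ and $M$ such that, for all $r>0$ and all local fields $L$ of residue
characteristic at least $M$, the set $X(L)$ is the union of the images of at most
$cr^m$ maps satisfying $T_r$-approximation on open subsets of $\cO_L^m$.
\end{introthm}

We prove the full statements \cite[Theorems 3.1.4 and 3.1.5]{CFL}, in families and
with definable maps, as Theorems \ref{thm-local} and \ref{thm-models}. The uniform
Pila-Wilkie theorem is deduced from the first of them in \cite[Section 5]{CFL}, and
we do not repeat that deduction.

The proof in \cite{CFL} first shows that a locally $1$-Lipschitz definable function
is piecewise $1$-Lipschitz. This takes two joint inductions, on top of the theorem
on Lipschitz centers of \cite{CCL}. Coordinates are then permuted to bound
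derivatives over the algebraic closure, and a further induction parametrizes the
centers. Finally, after a power substitution, estimates on different boxes are glued
together. Nowak \cite{Now} extends the result to other fields of equicharacteristic
zero by the same strategy, using Lipschitz cell decomposition and desingularization.

We use no result on Lipschitz continuity. Instead we cover $X$ by finitely many maps
of the triangular form
\begin{equation}\label{eq-tri}
h_0+h_1(v_1)+\dots+h_m(v_1,\dots,v_m),\qquad
\abs{h_i}\leq\min(1,\abs{v_1},\dots,\abs{v_i}),
\end{equation}
with $h_i$ analytic on boxes. For instance, the part $\abs z\leq\abs y\leq 1$ of the
surface $x=yz$ is given by $(0,v_1,0)+(v_1v_2,0,v_2)$. Each summand is at most as
large as every variable it involves. After a power substitution, this alone gives
$T_r$-approximation, for near and distant points alike (Lemma \ref{lem-Tr}).

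By compactness it suffices to find \eqref{eq-tri} around one point $a$ of an
ultraproduct. Let $E$ be the field of parameters. If $a$ has a nearest point $b$ in
$E^n$, we take $h_0=b$ and let $v_1$ be the largest coordinate of $a-b$. If it has
none, then $v_1$ can be rescaled to a unit, and so imposes no constraint. In either
case we adjoin $v_1$ to $E$ and continue.

Several ingredients are borrowed. The power substitution comes from \cite{CPW,CFL},
and is combined with Cauchy estimates in \cite{BN,CFL}. Our condition $(*)$ and Lemma
\ref{lem-an} adapt \cite[Section 6.3]{CL} and \cite[Sections 3.2 and 3.3]{CFL}, and
the algebraic closure is used for the same purpose in \cite{CCL}. Lemma
\ref{lem-center} uses Cohen's device of differentiating a polynomial \cite{Coh}.
Distinguishing elements with and without a nearest point is classical in valuation
theory \cite{Kap}, and chains of nearest points occur in Lipschitz stratifications
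\cite{HY}. What appears to be new is the form \eqref{eq-tri} and its construction.
We use no lemma of \cite{CFL} or \cite{CCL}. The model-theoretic results that we
quote are listed in Section \ref{sec-setting}; they are also the starting point of
those papers.

Section \ref{sec-tri} constructs the triangular form at one point, and Section
\ref{sec-par} deduces the parametrization theorems. Section \ref{sec-count}, on
point counting, can be read independently.

\section{Triangular sums}\label{sec-tri}

\subsection{Ultraproducts and terms}\label{sec-setting}

\begin{setting}\label{setting}
We keep the framework of \cite[3.1.1 and 3.1.3]{CFL}. Let $\cO$ be the ring of
integers of a number field. The language $\cL$ is the Denef-Pas language, with sorts
$\VF,\RF,\VG$ and maps $\ord,\ac$, together with constants from $\cO\llb t\rrb$ and
algebraic Skolem functions on $\RF$. In the analytic case it also names the
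restricted power series over $\cO\llb t\rrb$, extended by zero outside the unit
polydisc. We call these the \emph{analytic functions}; in the algebraic case they
should be ignored throughout.

The theory $\cT$ is that of complete discretely valued fields of residue
characteristic zero with uniformizer $t$, algebraically Skolemized in $\RF$. As
$\VG$ is ordered, its models have the following property.
\begin{itemize}
\item[(Sk)] A tuple from $\RF$ and $\VG$ which lies in a finite $A$-definable set is
$A$-definable.
\end{itemize}
The non-Archimedean local fields over $\cO$ are made into $\cL$-structures, with $t$
a uniformizer, so that their ultraproducts of residue characteristic zero are models
of $\cT$. Let $\cC$ consist of these local fields and of the models $k\llp t\rrp$ of
$\cT$. Definable means $\cL$-definable without parameters, unless we say otherwise.
\end{setting}

\begin{notation}\label{notation}
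We write valuations multiplicatively and use the maximum norm on tuples. For a
valued field $F$ with valuation ring $\cO_F$ and maximal ideal $\cM_F$, let
$\rv:F\to\RV_F=F^\times/(1+\cM_F)\cup\{0\}$ be the natural map. In an
$\cL$-structure we identify $\rv x$ with $(\ac x,\ord x)$.

In this section $K$ is an ultraproduct of fields $L\in\cC$ and has residue
characteristic zero. Let $\tK\supseteq K$ be the ultraproduct of their algebraic
closures $L^\alg$. The analytic functions are defined on each $L^\alg$, hence on
$\tK$. A subset of $\tK^n$ is \emph{definable over} $E\subseteq K$ if it is
definable in the valued field $\tK$ with its analytic functions, using parameters
from $E$ and \emph{arbitrary} parameters from $\RV_{\tK}$. For $u\in(K^\times)^k$,
the set
\[
\Bx(u)=\{v\in\tK^k\mid \rv v_i=\rv u_i\text{ for all }i\}
\]
is thus definable over every $E$.
\end{notation}

We quote quantifier elimination, cell decomposition in one variable, and the
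invariance of dimension, in the following forms.
\begin{itemize}
\item[(QE)] If $S\subseteq K^n$ is $\cL$-definable with parameters $y$, then
membership of $x$ in $S$ depends only on finitely many values $\rv\tau_l(x)$. Here
the $\tau_l$ are built from $x$, the constants and the $\VF$-coordinates of $y$ by
field operations and analytic functions.
\item[(CD)] Let $E\subseteq K$ be a subfield containing the constants and stable
under the analytic functions. If $W\subseteq\tK$ is definable over $E$ and $w\in W$,
then $W\supseteq\{x\mid\abs{x-w}<\abs{\gamma-w}\}$ for some $\gamma\in\tK$ algebraic
over $E$.
\item[(Dim)] If a non-empty open subset of $K^k$ injects into a set of dimension at
most $m$, definably with parameters, then $k\leq m$.
\end{itemize}
For (QE) see \cite{Pas} and \cite[Theorem 6.3.7]{CL}; extra structure on the residue
field is allowed because the elimination is resplendent \cite{Rid}. In (CD),
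$\gamma$ is the center of a cell through $w$ \cite[Theorem 6.3.7]{CL}, and it is
algebraic over $E$ by \cite[Theorems 6.3.8 and 4.5.11]{CL}. For (Dim) see
\cite{CLb}. The results of \cite{CL} are applied to the separated series
$f\in\cO\llb t\rrb\langle\xi\rangle\llb\rho\rrb$, which are also defined on the
fields $L^\alg$. They give nothing new on $K$, since $f(\xi,t\rho)$ is restricted
and $\cM_K=t\cO_K$.

For non-zero $\xi\in\RV_K$ and $P=\sum p_iT^i\in\tK[T]$, let
$\hen_\xi(P)=\hen_\xi(p_0,\dots,p_d)$ be the root $x$ of $P$ with $\rv x=\xi$ if
there is exactly one, counted with multiplicity, and let it be $0$ otherwise.
Dividing $P(xT)$ by its largest coefficient and reducing, one sees that this root is
characterized by
\begin{equation}\label{eq-hen}
\rv x=\xi,\qquad P(x)=0,\qquad \abs{xP'(x)}=\max_i\abs{p_ix^i}\neq0.
\end{equation}
The same definition applies in $L^\alg$. For $P$ and $\xi$ over $L$ the root is
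simple and Galois invariant, so it lies in $L$. Hence $\hen_\xi$ maps $K^{d+1}$ to
$K$.

\begin{defn}[Terms and condition $(*)$]
A \emph{term over} $E\subseteq K$ is an expression built from variables and elements
of $E$ using sums, products, inversion (with $0^{-1}=0$), the analytic functions and
the $\hen_\xi$. A subfield of $K$ is \emph{closed} if it contains the constants and
is stable under these operations. A tuple of terms \emph{satisfies $(*)$ at}
$u\in(K^\times)^k$ if each of its subterms, including the terms themselves, has
constant absolute value on $\Bx(u)$.
\end{defn}

\subsection{Nearest points}

Fix a closed subfield $E$. Given $w\in K\setminus E$ and $c\in E$, put
\[
B_c=\{x\in\tK\mid\abs{x-w}<\abs{c-w}\}=c+\Bx(w-c).
\]

\begin{lem}\label{lem-center}
If $W\subseteq\tK$ is definable over $E$ and contains $w\in K\setminus E$, then
$B_c\subseteq W$ for some $c\in E$.
\end{lem}

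\begin{proof}
Take $\gamma$ as in (CD) and a non-zero $P\in E[T]$ with $P(\gamma)=0$. Choose
$c\in E$ so that the number $d$ of roots of $P$ in $B_c$, with multiplicity, is
minimal. If $d=0$, then $\abs{\gamma-w}\geq\abs{c-w}$ and we are done.

Suppose $d\geq1$. In residue characteristic zero, the Newton polygon shows that an
open ball with exactly $d$ roots of $P$ contains exactly one root of $P^{(d-1)}$.
For $B_c$ this root is $c'=c+\hen_{\rv(w-c)}(P^{(d-1)}(c+T))$, which lies in $E$.
The ball $B_{c'}\subseteq B_c\setminus\{c'\}$ contains no root of $P^{(d-1)}$. It
therefore contains fewer than $d$ roots of $P$, a contradiction.
\end{proof}

\begin{lem}\label{lem-pivot}
Let $a\in\cO_K^n\setminus E^n$. There are $b\in E^n$ with $\abs{a-b}\leq\abs a$ and
a coordinate $w=a_j\notin E$ with the following property. Whenever $W\ni w$ is
definable over $E$, one can write $w=c+eu$ with $c\in E$, $e\in E^\times$ and
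\[
c+e\Bx(u)\subseteq W,\qquad \abs{a-b}\leq\abs u\leq1.
\]
\end{lem}

\begin{proof}
Suppose first that every coordinate $a_l$ has a nearest point $b_l$ in $E$. Then
$0<\abs{a-b}\leq\abs a$. Choose $j$ with $\abs{a_j-b_j}=\abs{a-b}$. The ball
$B_{b_j}$ is the smallest of the $B_c$, so it lies in $W$ by Lemma \ref{lem-center}.
Take $c=b_j$ and $e=1$.

Otherwise let $w$ be a coordinate with no nearest point in $E$, and put $b=0$. Given
$W$, take $c$ from Lemma \ref{lem-center}, then $c'\in E$ with
$\abs{w-c'}<\abs{w-c}$, and put $e=c'-c$. Then $\abs e=\abs{w-c}$, so $\abs u=1$,
and $c+e\Bx(u)=B_c$.
\end{proof}

\subsection{The triangular form}

\begin{thm}\label{thm-tri}
Let $E$ be a closed subfield, let $a\in\cO_K^n$, and let $Z\subseteq\tK^n$ be
definable over $E$ with $a\in Z$. Then there are $k\geq0$, a point
$u\in(\cO_K\setminus\{0\})^k$ and $n$-tuples
$h_0,h_1(v_1),\dots,h_k(v_1,\dots,v_k)$ of terms over $E$ such that
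\begin{enumerate}
\item each $h_i$ satisfies $(*)$ at $u$, and
$\abs{h_i(u)}\leq\min(\abs a,\abs{u_1},\dots,\abs{u_i})$;
\item the sum $h_0+\dots+h_k$ sends $u$ to $a$ and maps $\Bx(u)$ injectively into
$Z$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on the number of coordinates of $a$ outside $E$. If there are none,
take $k=0$ and $h_0=a$.

Otherwise take $b$ and $w=a_j$ from Lemma \ref{lem-pivot}. The values at $w$ of the
terms over $E$ form a closed field $E'$, and $a-b$ has fewer coordinates outside
$E'$ than $a$ has outside $E$. Apply the induction hypothesis to $E'$, to $a-b$ and
to the set $\{z\mid b+z\in Z,\ b_j+z_j=w\}$. It gives a point $u'=(u_2,\dots,u_k)$
and $k$ tuples of terms over $E'$. We write these as $g_i(w,v_2,\dots,v_i)$ for
$1\leq i\leq k$, where $g_i(x,v_2,\dots,v_i)$ is a tuple of terms over $E$. Thus
\begin{equation}\label{eq-ind}
\abs{g_i(w,u')}\leq\min(\abs{a-b},\abs{u_2},\dots,\abs{u_i}).
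\end{equation}

Let $W$ be the set of $x\in\tK$ with $\abs x=\abs w$ such that
\begin{itemize}
\item[(a)] every subterm of the $g_i$ has the same absolute value at all points of
$\{x\}\times\Bx(u')$ as at $(w,u')$;
\item[(b)] $b+\sum_i g_i(x,\cdot)$ maps $\Bx(u')$ injectively into
$\{z\in Z\mid z_j=x\}$.
\end{itemize}
Then $w\in W$. Moreover $W$ is definable over $E$, because $w$ and $u'$ enter its
definition only through finitely many elements of $\RV_K$. Write $w=c+eu_1$ as in
Lemma \ref{lem-pivot}, and put
\[
h_0=b,\qquad h_i=g_i(c+ev_1,v_2,\dots,v_i)\quad(1\leq i\leq k).
\]
For $v_1\in\Bx(u_1)$ we have $c+ev_1\in W$. So (a) gives $(*)$ and (b) gives (2).
The bounds in (1) follow from \eqref{eq-ind} and from
$\abs{a-b}\leq\min(\abs a,\abs{u_1})$, which also gives $\abs b\leq\abs a$.
\end{proof}

\section{Analytic parametrizations}\label{sec-par}

\subsection{$T_r$-approximation}

\begin{defn}[\cite{CCL,CFL}]\label{def-Tr}
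Let $L$ be a valued field and let $P\subseteq\cO_L^m$ be open. A map
$g:P\to\cO_L^n$ satisfies \emph{$T_r$-approximation} if to each $x\in P$ one can
attach a tuple $T_x$ of polynomials over $\cO_L$, of degree less than $r$, with
\begin{equation}\label{eq-Tr}
\abs{g(x')-T_x(x')}\leq\abs{x'-x}^r
\end{equation}
for all $x'\in P$. A \emph{$T_r$-parametrization} of a set is a family of such maps
whose images have that set as their union.
\end{defn}

Throughout this section, $(X_y)_{y\in Y}$ is a definable family of subsets of
$\cO_\VF^n$ which have dimension at most $m$ in every model of $\cT$.

\begin{thm}[Local fields]\label{thm-local}
There are $c$ and $M$ with the following property. For every local field $L\in\cC$
of residue characteristic at least $M$ and every $r>0$, there are a set $I$ of at
most $cr^m$ elements and a definable family of maps
\[
g_{y,i}:P_{y,i}\subseteq\cO_L^m\to X_y(L),\qquad (y,i)\in Y(L)\times I,
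\]
which for each $y$ is a $T_r$-parametrization of $X_y(L)$.
\end{thm}

As in \cite{CFL}, the formula defining the family depends on $r$ and on the
cardinality of the residue field.

\begin{thm}[Models of $\cT$]\label{thm-models}
There is $c$ with the following property. Let $r>0$ and let $K$ be a model of $\cT$
whose residue field $k$ has $b_r=[k^\times:(k^\times)^r]$ finite. Let
$R_r\subseteq\cO_K^\times$ lift a system of coset representatives. Then the sets
$X_y(K)$ have $T_r$-parametrizations by at most $c(b_rr)^m$ maps, forming an
$R_r$-definable family.
\end{thm}

Both will follow from Proposition \ref{prop-charts}, which does not involve $r$.

\subsection{Analyticity}

Terms over $L\in\cC$ and condition $(*)$ are defined as before, with $L^\alg$ in
place of $\tK$. We write $u(1+z)$ for the tuple $(u_i(1+z_i))_i$.

\begin{lem}\label{lem-an}
Let $\tau$ be a term over $L\in\cC$ satisfying $(*)$ at $u\in(L^\times)^k$. There is
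$S\in\cO_L\llb z_1,\dots,z_k\rrb$ with $S(0)=1$ such that
$\tau(u(1+z))=\tau(u)S(z)$ for all $z\in\cM_{L^\alg}^k$.
\end{lem}

\begin{proof}
We use induction on $\tau$. By $(*)$ we may assume that $\tau$ vanishes nowhere on
$\Bx(u)$. Constants, variables, products and inverses are immediate.

Suppose that $\tau$ is a sum, or an analytic function applied to subterms. In the
second case the arguments lie in $\cO_L\llb z\rrb$, since $\tau(u)\neq0$, and this
ring is $t$-adically complete. So in both cases
$\tau(u(1+z))=\sum c_\alpha z^\alpha$ with bounded $c_\alpha\in L$. By $(*)$ and the
maximum modulus principle, $\abs{c_\alpha}\rho^{\abs\alpha}\leq\abs{\tau(u)}$ for
all $\rho<1$ in the value group of $L^\alg$. Let $\rho$ tend to $1$.

Finally let $\tau=\hen_\xi(p_0,\dots,p_d)$, with $p_i(u(1+z))=p_i(u)S_i(z)$. Put
$x=\tau(u)$ and $P=\sum p_i(u)T^i$. By \eqref{eq-hen},
\[
Q(z,T)=\frac1{xP'(x)}\sum_i p_i(u)x^iS_i(z)T^i
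\]
has integral coefficients, $Q(0,1)=0$ and $\partial_TQ(0,1)=1$. The formal implicit
function theorem gives $S\in\cO_L\llb z\rrb$ with $S(0)=1$ and $Q(z,S(z))=0$. Then
$xS(z)$ is a root of $\sum p_i(u(1+z))T^i$ with $\rv(xS(z))=\xi$. Since $\tau$ does
not vanish on $\Bx(u)$, the only such root is $\tau(u(1+z))$.
\end{proof}

\subsection{Charts}

Put $\mu_i(v)=\min(1,\abs{v_1},\dots,\abs{v_i})$.

\begin{defn}
A \emph{chart} is a tuple $H=(H_0,\dots,H_m)$ of formulas which define, in every
$L\in\cC$, total functions $H_i(y,v_1,\dots,v_i)$ with values in $L^n$ and with
$\abs{H_i}\leq\mu_i(v)$. We write $H_y=\sum_iH_i(y,\cdot)$.

Let $y\in Y(L)$. A box $B=\prod_iu_i(1+\cM_L)\subseteq(\cO_L\setminus\{0\})^m$ is
\emph{good} for $(H,y)$ if $H_y(B)\subseteq X_y(L)$ and if, for all $v\in B$ and all
$i$, the map $z\mapsto H_i(y,v(1+z))$ is given on $\cM_L^i$ by a power series with
coefficients of norm at most $\mu_i(v)$. The chart \emph{covers} $(L,y,a)$ if
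$a\in H_y(B)$ for some good box $B$.
\end{defn}

\begin{prop}\label{prop-charts}
There are a finite set $F$ of charts and an integer $M$ such that some chart of $F$
covers $(L,y,a)$ whenever $L\in\cC$ has residue characteristic zero or at least $M$,
$y\in Y(L)$ and $a\in X_y(L)$.
\end{prop}

\begin{proof}
Suppose not, and choose a counterexample for each pair $(F,M)$. Take an ultrafilter
on the set of pairs which contains all the sets
$\{(F',M')\mid F'\supseteq F,\ M'\geq M\}$. The ultraproduct of the counterexamples
is a triple $(K,y,a)$ with $K$ as in Notation \ref{notation} and $a\in X_y(K)$. Any
given chart fails to cover almost all of the counterexamples. We shall construct one
that covers almost all of them.

Let $E$ be the smallest closed field containing the $\VF$-coordinates of $y$. With
$\tau_l$ given by (QE) for $X_y(K)$, put
\[
Z=\{x\in\tK^n\mid\rv\tau_l(x)=\rv\tau_l(a)\text{ for all }l\},
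\]
so that $Z\cap K^n\subseteq X_y(K)$. Apply Theorem \ref{thm-tri}. By (2) and (Dim)
we have $k\leq m$; put $u_i=1$ and $h_i=0$ for $k<i\leq m$. Write the elements of $E$
which occur in the $h_i$ as terms in $y$ and the constants. This preserves $(*)$.

We next remove the parameters $\xi$. Fix $i$ and put
$A=(y,\rv u_1,\dots,\rv u_i)$. The set $B_i=\Bx(u_1,\dots,u_i)\cap K^i$ is
$A$-definable in $K$. We claim that the restriction to $B_i$ of each subterm of
$h_i$ is $A$-definable too. By induction, only a subterm $\hen_\xi(p(v))$ needs
attention, and by $(*)$ we may assume that it vanishes nowhere on $B_i$. Then $\xi$
belongs to
\[
\{\eta\mid\hen_\eta(p(v))\neq0\text{ for all }v\in B_i\}.
\]
This set is finite, and it is $A$-definable by \eqref{eq-hen}. So $\xi$ is
$A$-definable by (Sk), which proves the claim.

In a formula over $A$ defining $h_i$ on $B_i$, replace each $\rv u_l$ by $\rv v_l$.
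Let $H_i(y,v)$ be the value given by the new formula if it is unique and of norm at
most $\mu_i(v)$, and $0$ otherwise. Then $H$ is a chart, and $H_i(y,\cdot)=h_i$ on
$B_i$ by (1).

Now apply \L o\'s's theorem to $K$ and to $\tK$, keeping the same letters for the
components of $y,a,u$ and the $h_i$. For almost all indices, the $h_i$ satisfy $(*)$
at $u$ and agree with $H_i(y,\cdot)$ on the box $B\subseteq L^m$ of $u$; moreover
$H_y(u)=a$ and $H_y(B)\subseteq X_y(L)$. Condition $(*)$ then holds at every point
of $B$, so $B$ is good by Lemma \ref{lem-an}. Thus $H$ covers almost all of the
counterexamples, a contradiction.
\end{proof}

\subsection{Power maps}

\begin{lem}\label{lem-Tr}
Let $L\in\cC$, put $D=(\cO_L\setminus\{0\})^i$, and let $G:D\to L^n$ satisfy
$\abs G\leq\mu_i^r$ on $D$. Let $x\in D$, and suppose that
$G(x(1+z))=\sum c_\alpha z^\alpha$ for $z\in\cM_L^i$, with
$\abs{c_\alpha}\leq\mu_i(x)^r$. Then there is a tuple $T$ of polynomials over
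$\cO_L$, of degree less than $r$, such that $\abs{G(x')-T(x')}\leq\abs{x'-x}^r$ for
all $x'\in D$.
\end{lem}

\begin{proof}
The case $i=0$ is trivial. Otherwise put $\mu=\mu_i(x)$ and
$a_\alpha=c_\alpha/x^\alpha$, so that $\abs{a_\alpha}\leq\mu^{r-\abs\alpha}$. Then
$T(x')=\sum_{\abs\alpha<r}a_\alpha(x'-x)^\alpha$ has integral coefficients. Let
$\varepsilon=\abs{x'-x}$.

If $\varepsilon<\mu$, the expansion is valid at $x'$, and
\[
\abs{G(x')-T(x')}\leq\max_{l\geq r}\mu^{r-l}\varepsilon^l=\varepsilon^r.
\]
If $\varepsilon\geq\mu$, then $\mu_i(x')\leq\max(\mu,\varepsilon)=\varepsilon$, so
$\abs{G(x')}\leq\varepsilon^r$. In this case also
$\abs{T(x')}\leq\max_{l<r}\mu^{r-l}\varepsilon^l\leq\varepsilon^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
Take $F$ and $M$ from Proposition \ref{prop-charts}. Let $\FF_q$ be the residue
field of $L$, and choose $s\in\{r,r+1\}$ prime to $q$. For $x\in\cO_L\setminus\{0\}$
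let $\omega(x)$ be the $(q-1)$-th root of unity with residue $\ac x$. Consider the
definable maps
\[
\pi_j(x)=t^j\,\omega(x)^{1-s}x^s\qquad(0\leq j<s).
\]
The map $\pi_j$ sends $t^l\omega(1+z)$ to $t^{j+sl}\omega(1+z)^s$, for
$\omega^{q-1}=1$ and $z\in\cM_L$. By Hensel's lemma the images therefore cover
$\cO_L\setminus\{0\}$. Moreover
\begin{equation}\label{eq-pi}
\abs{\pi_j(x)}\leq\abs x^r,\qquad \pi_j(x(1+z))=\pi_j(x)(1+z)^s\quad(z\in\cM_L).
\end{equation}

For each $H\in F$ and each product $\pi=\pi_{j_1}\times\dots\times\pi_{j_m}$,
consider $g=H_y\circ\pi$ on $D=(\cO_L\setminus\{0\})^m$. Let $P$ be the interior of
the set of $x\in D$ such that $g(x)\in X_y(L)$ and such that some $T_x$ as in
Definition \ref{def-Tr} satisfies \eqref{eq-Tr} for all $x'\in D$. Both $g$ and $P$
are definable uniformly in $y$, and $g:P\to X_y(L)$ satisfies $T_r$-approximation.
There are at most $\#F\cdot(2r)^m$ such maps.

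It remains to see that their images cover $X_y(L)$. Let $B$ be good for $(H,y)$ and
let $x\in\pi^{-1}(B)$. By \eqref{eq-pi}, each summand $H_i(y,\pi(\cdot))$ of $g$
satisfies the hypotheses of Lemma \ref{lem-Tr} at $x$. Adding the resulting
polynomials gives $T_x$. As $\pi^{-1}(B)$ is open, it lies in $P$. So the images
contain $H_y(B)$ for every $H\in F$ and every good box $B$, and Proposition
\ref{prop-charts} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-models}]
For $K=k\llp t\rrp$, repeat the preceding proof with the $b_rr$ maps
$x\mapsto t^jdx^r$, where $0\leq j<r$ and $d\in R_r$. They satisfy \eqref{eq-pi}
with $s=r$, and their images cover $\cO_K\setminus\{0\}$. For fixed $r$ and $b_r$, a
single sentence expresses that the resulting sets $g(P)$ cover $X_y$ for all $y$ and
all choices of $R_r$. It holds in every model with residue field $k$. Indeed, by the
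Ax-Kochen-Ershov principle that follows from resplendent quantifier elimination
\cite{CL,Rid}, such a model is elementarily equivalent to $k\llp t\rrp$ with the
same Skolem functions on $k$.
\end{proof}

\section{Points of bounded degree in $\FF_q[t]$}\label{sec-count}

\subsection{A counting theorem}

\begin{thm}\label{thm-count}
Given positive integers $d,m,\delta$, there are $C$ and $N$ such that, if $\FF_q$
has characteristic $p>N$, every irreducible variety
$X\subseteq\AA^m_{\FF_q\llp t\rrp}$ of dimension $d$ and degree $\delta$ satisfies
\[
\#X(\FF_q[t])_n\leq C\,n\,q^{n(d-1)+\ceil{n/\delta}}\qquad\text{for all }n>0.
\]
\end{thm}

Following Pila \cite{Pil}, as \cite{CFL} does, we reduce this to the next statement.
The two together contain Theorem \ref{thmA}.

\begin{prop}\label{prop-curve}
Let $q$ be any prime power, and let $f(x,y)$ be an absolutely irreducible polynomial
of degree $\delta$ over a field containing $\FF_q(t)$. Then $f$ has
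$O_\delta(n\,q^{\ceil{n/\delta}})$ zeros in $\FF_q[t]_n^2$.
\end{prop}

\begin{proof}[Reduction of Theorem \ref{thm-count} to Proposition \ref{prop-curve}]
An algebraic set of dimension at most $e$, whose components have total degree
$\Delta$, has at most $\Delta q^{ne}$ points with coordinates in $\FF_q[t]_n$. To
see this, fix the value of a non-constant coordinate on each component of positive
dimension, and use B\'ezout's theorem and induction. We call this the trivial bound.

It settles the case $d=m$. It also settles the case where $X$ is not geometrically
irreducible, because the rational points then lie in the intersection of two
conjugate components. Taking $N\geq\delta$, we may thus regard $X$ as an integral
variety of degree $\delta$ and dimension $d<m$ over an algebraically closed field.

A \emph{slicing} of $X$ consists of a linear map
$\lambda:\AA^m\to\AA^{d-1}\times\AA^2$ with integer coefficients and a polynomial
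$G$, not identically zero on $X$, with two properties. First, $\lambda$ is injective
on $X_G=X\setminus\{G=0\}$. Second, every fiber of $\lambda(X_G)$ over $\AA^{d-1}$
lies on an irreducible plane curve of degree $\delta$.

In characteristic zero a slicing exists, by generic projection, Bertini's theorem
and the Zariski density of integer matrices. The varieties with given $d,m,\delta$
form a constructible family over $\ZZ$, by the theory of Chow forms. Having a slicing
with a given $\lambda$ and $\deg G\leq D$ is a first-order condition on this family.
By compactness, there are $D$ and $N$ such that in characteristic $p>N$ every $X$ has
a slicing with $\deg G\leq D$.

By the trivial bound, at most $\delta Dq^{n(d-1)}$ points of $X(\FF_q[t])_n$ satisfy
$G=0$. The map $\lambda$ sends the others injectively to points with coordinates in
$\FF_q[t]_n$. These lie in at most $q^{n(d-1)}$ fibers, and Proposition
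\ref{prop-curve} applies to each fiber.
\end{proof}

\subsection{Proof of Proposition \ref{prop-curve}}

Implied constants depend only on $\delta$. Let $S$ be the set of zeros in question,
put $\beta=\ceil{n/\delta}$, and assume $\#S>\delta^2$. By B\'ezout's theorem, $f$
is up to a scalar the only polynomial of degree at most $\delta$ vanishing on $S$.
By Cramer's rule we may therefore take its coefficients to be coprime elements of
$\FF_q[t]$ of degree $O(n)$. Since $f$ is absolutely irreducible, one of its partial
derivatives, say $f_y$, is non-zero. Discard the at most $\delta^2$ points of $S$
where $f_y$ vanishes.

For $a\in S$, the polynomial $f_y(a)$ is now non-zero of degree $O(n)$. So it has
fewer than $\kappa$ monic prime factors of degree $\beta$, for some integer
$\kappa=\kappa(\delta)$. There are at least $q^\beta/(2\beta)$ monic primes of that
degree. If this number is less than $\kappa$, then $q^\beta=O(1)$ and
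$\#S\leq q^{2\delta\beta}=O(1)$. Otherwise fix $\kappa$ such primes. Each $a\in S$
reduces, modulo one of them, to a point where $f=0$ and $f_y\neq0$. For each prime
$\wp$ there are at most $\delta q^\beta$ such points. It thus suffices to show that
the set $S'$ of points of $S$ above one of them has $O(n)$ elements.

Fix a graded monomial order. List the monomials not divisible by the leading
monomial of $f$ as $M_0,M_1,\dots$, by increasing degree. There are exactly $\delta$
of them in each degree $\geq\delta$, so $\deg M_i\leq\delta+i/\delta$. Put
$\nu=2\delta^2n$ and $e=\nu(\nu-1)/2$. For $a_0,\dots,a_{\nu-1}\in S'$, the
determinant $\Delta=\det(M_i(a_j))_{0\leq i,j<\nu}\in\FF_q[t]$ satisfies
\begin{equation}\label{eq-det}
\deg\Delta\leq(n-1)(\delta\nu+e/\delta)<ne/\delta\leq\beta e.
\end{equation}

Let $R$ be the $\wp$-adic completion of $\FF_q[t]$, write $a_j=(x_j,y_j)$, and put
$T_j=x_j-x_0\in\wp R$. As $f_y(a_0)$ is a unit of $R$, the implicit function theorem
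gives one series $\psi\in R\llb T\rrb$ with $y_j=\psi(T_j)$ for all $j$. Expanding
the rows expresses $\Delta$ as a convergent $R$-linear combination of determinants
$\det(T_j^{l_i})$ with distinct exponents $l_i\geq0$. Each is divisible by $\wp^e$.
By \eqref{eq-det}, $\Delta=0$.

Hence a non-zero linear combination of $M_0,\dots,M_{\nu-1}$ vanishes on $S'$. Its
degree is at most $3\delta n$, and its leading monomial shows that it is not a
multiple of $f$. B\'ezout's theorem gives $\#S'\leq3\delta^2n$. \qed

\end{document}
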